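\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[includehead,includefoot,margin=25mm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title{Ulrich tangent bundles via a curve section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: Adjoint bundles, Jet bundles, Ulrich vector bundles.}

\begin{abstract}
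Benedetti, Montero, Prieto--Monta\~nez and Troncoso showed that a projective manifold with Ulrich tangent bundle is a twisted cubic or a Veronese surface. We give a short proof that treats all dimensions at once and uses no classification theorem. By differentiating monomials along one curve section, we show that the adjoint system $|K_X+nH|$ maps such an $n$-fold isomorphically onto $\PP^n$. The two examples then arise as the two solutions of $m^n=n+2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector bundle on a smooth projective $n$-fold $X\subseteq\PP^N$ is Ulrich when its first $n$ negative twists have no cohomology. The notion comes from commutative algebra, and it became prominent in geometry through its connection with determinantal equations and Chow forms; see \cite{ES03} and the survey \cite{Bea18}. Such bundles are hard to construct, so one would like to know when the tangent bundle provides an example. Over the complex numbers, Benedetti, Montero, Prieto--Monta\~nez and Troncoso gave the answer in \cite{BMPT23}.

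\begin{mainthm}
Let $X$ be a smooth complex projective variety of dimension $n\geq 1$, and let $H$ be a very ample divisor on $X$. If $T_X$ is Ulrich with respect to $H$, then $(X,\OO_X(H))$ is isomorphic to $(\PP^1,\OO_{\PP^1}(3))$ or to $(\PP^2,\OO_{\PP^2}(2))$.
\end{mainthm}

We know of three earlier proofs.

\begin{itemize}
\item The original one treats curves and surfaces separately. In higher dimension it shows that $X$ is a rational homogeneous space, and then excludes these spaces by Lie theory. See \cite{BMPT23}.
\item Lopez and Raychaudhury gave a quicker proof as part of their study of the twists $T_X(kH)$ by means of adjunction theory. In particular, they found that $X$ has sectional genus $0$ and degree $n+2$. See \cite[Lemma 4.3(i), Theorem 4.9]{LR24}.
\item Casnati gave a short proof that is valid in every characteristic and also covers instanton bundles. He observes that $K_X+(n-1)H$ is not nef, quotes the classification of polarized manifolds with this property (Fujita, Ionescu, Kachi--Koll\'ar), and discards linear spaces, quadrics and scrolls in turn. See \cite[Theorems 1.2 and 2.1]{Cas24}.
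\end{itemize}
Variants of the problem, for exterior powers of $T_X$ and for the weakly Ulrich condition, are studied in \cite{TW26} and \cite{BGL26}.

In this article we replace the classification, and the case analysis that follows it, by writing down an isomorphism $X\to\PP^n$. A curve section $C$ of $X$ is rational, and $L=\OO_X(K_X+nH)$ has degree $n$ on it. We lift the monomials $x^{n-i}y^i$ from $C$ to sections $s_0,\ldots,s_n$ of $L$. The Ulrich condition makes a twist of $\Omega_X^1|_C$ trivial. Because of this, we can check that $(s_0:\cdots:s_n)$ is \'etale by differentiating \emph{only in the direction of $C$}, where the check is the identity
\[
\mathrm{d}(t^i)-t\,\mathrm{d}(t^{i-1})=t^{i-1}\,\mathrm{d}t .
\]
The results we quote are Bertini's theorem, Riemann--Roch on a curve, the splitting of vector bundles on $\PP^1$, Kodaira vanishing, and the simple connectedness of $\PP^n$. About Ulrich bundles we use only the definition.

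The new step is Proposition \ref{prop:adjoint}. Restricting Ulrich bundles to linear sections is standard (see \cite[\S 3]{Bea18}), the genus and degree in Lemma \ref{lemma:curve} are those of \cite{LR24}, and recognizing $\PP^n$ from a trivial jet bundle goes back to Sommese \cite{Som78} (see also \cite{DRS01}, and \cite{JR04} for jet bundles along rational curves). We prove the versions of these facts that we need.

\subsection*{Outline of the article}
In \S\ref{section:preliminaries} we record two standard lemmas, one on curve sections and one on first jets. The Main Theorem is proved in \S\ref{section:main}. Appendix \ref{appendix}, which is not needed for the Main Theorem, removes Kodaira vanishing from the argument and thereby extends it to every characteristic.

\section{Background and Preliminaries}\label{section:preliminaries}

Throughout, $X$ is a smooth connected complex projective variety of dimension $n\geq 1$, the divisor $H$ is very ample, and $d:=H^n$.

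\subsection{Ulrich bundles and curve sections}

\begin{definition}
A vector bundle $E$ on $X$ is {\bf Ulrich} with respect to $H$ if $\HH^i(X,E(-kH))=0$ for all $i\geq 0$ and $1\leq k\leq n$.
\end{definition}

By Bertini's theorem, cutting $X$ successively with $n-1$ general members of $|H|$ gives smooth connected subvarieties
\[
X=X_n\supseteq X_{n-1}\supseteq\cdots\supseteq X_1=:C,\qquad \dim X_r=r.
\]
We fix such a {\bf curve section} $C$, with $C=X$ if $n=1$. It has degree $d$ and normal bundle $\OO_C(H)^{\oplus(n-1)}$. It meets every non-zero effective divisor $D$ on $X$, because $D\cdot C=D\cdot H^{n-1}>0$.

\begin{lemma}\label{lemma:restriction}
Let $F$ be a vector bundle on $X$ such that $\HH^i(X,F(-kH))=0$ for all $i\geq 1$ and $0\leq k\leq n-1$. Then $\HH^0(X,F)\to\HH^0(C,F|_C)$ is surjective, and $\HH^1(C,F|_C)=0$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\geq 2$ put $Y=X_{n-1}$. The exact sequences
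\[
0\longrightarrow F(-(k+1)H)\longrightarrow F(-kH)\longrightarrow F(-kH)|_Y\longrightarrow 0,\qquad 0\leq k\leq n-2,
\]
show that $F|_Y$ satisfies the hypothesis on $Y$ and that $\HH^0(X,F)\to\HH^0(Y,F|_Y)$ is surjective. We conclude by induction.
\end{proof}

\subsection{First jets and the projective space}

The {\bf first jet bundle} $J(L)$ of a line bundle $L$ on $X$ has rank $n+1$, and its fiber at $p$ is $L\otimes\OO_{X,p}/\mathfrak{m}_p^2$. There is an exact sequence
\begin{equation}\tag{$\dag$}\label{eq:jets}
0\longrightarrow\Omega_X^1\otimes L\longrightarrow J(L)\longrightarrow L\longrightarrow 0 .
\end{equation}
The first-order Taylor expansion of a local section $s$ of $L$ is a section $j(s)$ of $J(L)$ lifting $s$. For a regular function $f$, the Leibniz rule reads
\begin{equation}\tag{$\star$}\label{eq:leibniz}
j(fs)=f\,j(s)+\mathrm{d}f\otimes s .
\end{equation}

\begin{lemma}[cf. \cite{Som78}]\label{lemma:jets}
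Let $s_0,\ldots,s_n\in\HH^0(X,L)$. If $j(s_0),\ldots,j(s_n)$ span the fiber of $J(L)$ at every point of $C$, then $\varphi=(s_0:\cdots:s_n)$ is an isomorphism from $X$ to $\PP^n$.
\end{lemma}

\begin{proof}
The zero divisor of $j(s_0)\wedge\cdots\wedge j(s_n)\in\HH^0(X,\det J(L))$ misses $C$, so it is empty. The jets therefore form a basis at every point of $X$. By \eqref{eq:jets} the $s_i$ have no common zero, so $\varphi$ is a morphism. On the open set where $s_k\neq0$, put $f_i=s_i/s_k$. The $n$ sections $\mathrm{d}f_i\otimes s_k=j(s_i)-f_i\,j(s_k)$ with $i\neq k$ are independent at every point, which means that $\varphi$ is \'etale. Being proper, $\varphi$ is a finite covering. It is an isomorphism because $X$ is connected and $\PP^n$ is simply connected.
\end{proof}

\section{Manifolds with Ulrich tangent bundle}\label{section:main}

\subsection{The curve section}

\begin{lemma}\label{lemma:curve}
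If $T_X$ is Ulrich, then $C\cong\PP^1$, $d=n+2$ and $T_X|_C\cong\OO_{\PP^1}(n+1)^{\oplus n}$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:restriction} applies to $F=T_X(-H)$, and $\HH^0(X,F)=0$. Hence $F|_C$ has no cohomology. Let $g$ be the genus of $C$. The twisted normal sequence
\[
0\longrightarrow T_C(-H)\longrightarrow F|_C\longrightarrow\OO_C^{\oplus(n-1)}\longrightarrow 0
\]
and Riemann--Roch give
\[
0=\chi(C,F|_C)=\big(3(1-g)-d\big)+(n-1)(1-g)=(n+2)(1-g)-d .
\]
Since $d>0$, we get $g=0$ and $d=n+2$. Every vector bundle on $\PP^1$ is a sum of line bundles, and $\OO_{\PP^1}(-1)$ is the only line bundle without cohomology. Thus $F|_C\cong\OO_{\PP^1}(-1)^{\oplus n}$, and it remains to twist by $\OO_C(H)\cong\OO_{\PP^1}(n+2)$.
\end{proof}

\subsection{The adjoint map}

\begin{proposition}\label{prop:adjoint}
If $T_X$ is Ulrich, then $X\cong\PP^n$.
\end{proposition}

\begin{proof}
Let $L=\OO_X(K_X+nH)$, and let $x,y$ be homogeneous coordinates on $C\cong\PP^1$. By Lemma \ref{lemma:curve} we have $\deg L|_C=-n(n+1)+n(n+2)=n$, and therefore
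\[
M:=(\Omega_X^1\otimes L)|_C\otimes\OO_{\PP^1}(1)\cong\OO_{\PP^1}^{\oplus n}.
\]
Kodaira's theorem states that $\HH^i(X,\OO_X(K_X+A))=0$ for $i\geq1$ and $A$ ample. So Lemma \ref{lemma:restriction} applies to $L$, and there are sections
\[
s_0,\ldots,s_n\in\HH^0(X,L)\qquad\text{with}\qquad s_i|_C=x^{n-i}y^i .
\]
We verify the hypothesis of Lemma \ref{lemma:jets}. For $1\leq i\leq n$, set
\[
\theta_i:=x\cdot j(s_i)|_C-y\cdot j(s_{i-1})|_C\ \in\ \HH^0\big(C,\,J(L)|_C\otimes\OO_{\PP^1}(1)\big).
\]
Since $x\cdot s_i|_C=y\cdot s_{i-1}|_C$, the sequence \eqref{eq:jets} shows that $\theta_i$ is a section of the subbundle $M$.

Put $t=y/x$ and $f_i=s_i/s_0$. The functions $f_i$ are regular near $C\cap\{x\neq0\}$, and $f_i|_C=t^i$. On this part of $C$, the rule \eqref{eq:leibniz} gives
\[
\theta_i=(\mathrm{d}f_i-t\,\mathrm{d}f_{i-1})\otimes s_0\otimes x .
\]
Evaluating the first factor on the vector field $\partial/\partial t$ of $C$, we obtain
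\[
\frac{\mathrm{d}(t^i)}{\mathrm{d}t}-t\,\frac{\mathrm{d}(t^{i-1})}{\mathrm{d}t}=t^{i-1}.
\]
As $1,t,\ldots,t^{n-1}$ are linearly independent over $\CC$, so are $\theta_1,\ldots,\theta_n$. But the global sections of $M\cong\OO_{\PP^1}^{\oplus n}$ are constant vectors. Hence $\theta_1,\ldots,\theta_n$ form a basis of \emph{every} fiber of $M$.

It follows that, at each point of $C$, the span of $j(s_0),\ldots,j(s_n)$ contains the fiber of $\Omega_X^1\otimes L$. This span also maps onto the fiber of $L$, because $x^n$ and $y^n$ have no common zero. By \eqref{eq:jets} it is the whole fiber of $J(L)$, and Lemma \ref{lemma:jets} applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop:adjoint}, we have $(X,\OO_X(H))\cong(\PP^n,\OO_{\PP^n}(m))$ for some $m\geq1$. Lemma \ref{lemma:curve} gives $m^n=d=n+2$, so $m\geq2$. Since $2^n>n+2$ for $n\geq3$, the pair $(n,m)$ is $(1,3)$ or $(2,2)$.
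\end{proof}

\begin{example}
Both cases are well known to occur. For the twisted cubic, $T_X(-H)\cong\OO_{\PP^1}(-1)$. For the Veronese surface, the Euler sequence
\[
0\longrightarrow\OO_{\PP^2}(-2)\longrightarrow\OO_{\PP^2}(-1)^{\oplus3}\longrightarrow T_{\PP^2}(-2)\longrightarrow0
\]
shows that $T_{\PP^2}(-2)$ has no cohomology. Neither has $T_{\PP^2}(-4)$, whose Serre dual is $\Omega_{\PP^2}^1(1)\cong T_{\PP^2}(-2)$.
\end{example}

\begin{remark}
The curve section also yields the companion result of \cite{BMPT23} that $\Omega_X^1$ cannot be Ulrich. If it were, Lemma \ref{lemma:restriction} would give $\HH^1(C,\Omega_X^1(-H)|_C)=0$. The quotient $\omega_C(-H)$ would then have no $\HH^1$ either, whereas $h^1(C,\omega_C(-H))=h^0(C,\OO_C(H))>0$.
\end{remark}

\appendix

\section{Arbitrary characteristic}\label{appendix}

Casnati \cite[Corollary 1.3]{Cas24} showed that the Main Theorem holds over any algebraically closed field. Our argument recovers this too. Over such a field $\PP^n$ still has no non-trivial connected finite \'etale cover \cite[Exp.~XI, Proposition 1.1]{SGA1}, so only the appeal to Kodaira vanishing needs a substitute. By Serre duality, we need $\HH^i(X,\OO_X(-kH))=0$ for $i<n$ and $k\geq1$. This is clear for $i=0$. Since $C\cong\PP^1$ by Lemma \ref{lemma:curve}, the other cases follow from a classical fact.

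\begin{lemma}
Over any algebraically closed field, if $C\cong\PP^1$, then $\HH^i(X,\OO_X(mH))=0$ for $0<i<n$ and all $m\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
We use induction on $n\geq2$. The long exact sequences of restriction to $X_{n-1}$ contain the maps
\[
\mu^i_m\colon\HH^i(X,\OO_X((m-1)H))\longrightarrow\HH^i(X,\OO_X(mH)).
\]

Let $n=2$, and take the pencil spanned by $C$ and a general hyperplane section. Its generic member is a smooth curve of genus $0$ over a rational function field, and a base point of the pencil gives it a rational point. Hence $X$ is a rational surface and $\HH^1(X,\OO_X)=0$. As $C\cong\PP^1$, the map $\mu^1_m$ is injective for $m\leq0$ and surjective for $m\geq0$. The claim follows.

Let $n\geq3$. By induction, for every $m$ the map $\mu^1_m$ is surjective and the maps $\mu^i_m$ with $2\leq i<n$ are injective. The groups in question vanish for $|m|\gg0$ by Serre vanishing and duality, so they vanish for all $m$.
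\end{proof}

\end{document}
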